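\documentclass[11pt]{amsart}
\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sS{{\mathcal S}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rd{{\mathbf D}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}

\title[A Euclidean algorithm for Fourier--Mukai partners]
{A Euclidean algorithm for the Fourier--Mukai partners of canonical covers
of hyperelliptic and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

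\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sosna and Honigs--Lombardi--Tirabassi
that the canonical cover of a hyperelliptic surface has no Fourier--Mukai
partners besides itself and its dual. The proof rests on division with
remainder in the Mukai lattice, and uses no lifting, Torelli theorem or moduli
space. It applies, in every characteristic, to all abelian surfaces with an
isogeny of degree at most four onto a product of elliptic curves. Together with
a theorem of Lieblich--Olsson, the same computation handles canonical covers of
Enriques surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier--Mukai partners of complex abelian and $K3$ surfaces are governed by
Hodge theory, and much recent work has gone into carrying the consequences of
this fact to positive characteristic. For example, Lieblich and Olsson \cite{LO}
show that a $K3$ surface in odd characteristic has finitely many partners, all
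of them moduli spaces of sheaves. Li and Zou \cite{LZ} show that a supersingular
abelian surface in odd characteristic is determined by its derived category, and
Kurama \cite{Ku} compares the partners of an ordinary abelian variety with those
of its canonical lift. These results are obtained by lifting to characteristic
zero or from a crystalline Torelli theorem.

The purpose of this note is to show that neither tool is needed for the
following theorem. It is due to Sosna \cite[Theorem 1.1]{So} over the complex
numbers, and to Honigs, Lombardi and Tirabassi \cite[Theorem 1.1]{HLT} in
characteristic $p>3$.

\begin{theorem}\label{main1}
Let $A$ be the canonical cover of a hyperelliptic surface over an algebraically
closed field of characteristic different from $2$ and $3$. If $Y$ is a smooth
projective variety with $\rd(Y)\simeq\rd(A)$, then $Y\simeq A$ or
$Y\simeq\widehat A$.
\end{theorem}

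Sosna goes through the possible N\'eron--Severi lattices of $A$, using Nikulin's
theory of discriminant forms and Shioda's Torelli theorem. The proof in
\cite{HLT} is a reduction to Sosna's theorem. One writes $Y$ as a moduli space
of sheaves, lifts it together with $A$, and specializes the isomorphism found on
the generic fibers. The surface $A$ is isogenous to a product of two elliptic
curves, and the lift is built differently according to whether none, one or both
of them are supersingular. For ordinary $A$ the lifting step is streamlined in
\cite[\S 6]{Ku}, which still relies on the complex case, while for supersingular
$A$ one may appeal to \cite{LZ} instead. Our argument treats all cases at once,
the complex one included, and proves more.

\begin{theorem}\label{main2}
Let $A$ be an abelian surface over an algebraically closed field of any
characteristic. Suppose that $\NS(A)$ contains classes $e$ and $f$ with
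\[
e^2=f^2=0\qquad\mbox{and}\qquad 1\le e\cdot f\le 4 .
\]
If $Y$ is a smooth projective variety with $\rd(Y)\simeq\rd(A)$, then
$Y\simeq A$ or $Y\simeq\widehat A$.
\end{theorem}

The hypothesis holds whenever $A$ has an isogeny of degree at most four,
separable or not, onto a product of elliptic curves. So Theorem \ref{main2} also
contains \cite[Theorem 4.4]{HLT}, the stronger form of Theorem \ref{main1} given
there.

We now describe the proof. An equivalence $\rd(Y)\to\rd(A)$ sends the class of a
point to a Mukai vector $(r,l,s)$. We may modify this vector by composing with
shifts, with twists by line bundles, and with Mukai's equivalence between $A$
and $\widehat A$, which exchanges $r$ and $s$. Twisting by $f$ reduces $l\cdot e$
modulo $(e\cdot f)\,r$, and twisting by $e$ reduces $s$ modulo $l\cdot e$. If we
take least absolute remainders, the first operation gives $|l\cdot e|\le2|r|$,
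and the second gives $|s|\le|r|$ unless $l\cdot e=0$. This is enough to run a
Euclidean algorithm ending at $(0,0,1)$ (Proposition \ref{euclid}). The
resulting equivalence takes points to points, and so comes from an isomorphism.

Several ingredients come from earlier work. Equivalences preserving $(0,0,1)$
are the \emph{filtered} equivalences of \cite{LO}. That they yield isomorphisms
of abelian surfaces is observed in \cite[Proposition 3.1]{HLT}. We prove this in
\S\ref{secfilt}, following Bridgeland--Maciocia \cite[Corollary 2.10]{BM} and
Bridgeland \cite[Lemma 15.1]{Br}. The three operations above are also used in
\cite{HLT}, where they serve to make $r$ and $s$ coprime and $l$ ample and
liftable. Our point is that they suffice to reach $(0,0,1)$. For $e\cdot f=1$
this is a case of Eichler's criterion (see \cite[Proposition 3.3]{GHS}).
Reductions of a similar kind, by relative Fourier--Mukai transforms, appear for
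elliptic surfaces in \cite{BH} and for the hyperelliptic surfaces themselves in
\cite[\S 6]{BM} and \cite{To}.

The last two sections are not needed for Theorems \ref{main1} and \ref{main2}.
They recover the other two results of \cite{HLT} from the same tools. In
\S\ref{secenr} we deduce the following statement, which is
\cite[Theorem 1.3]{HLT} when $p>3$. Here we do rely on the derived Torelli
theorem of \cite{LO}, whose proof uses lifting.

\begin{theorem}\label{main3}
Let $X$ be the canonical cover of an Enriques surface over an algebraically
closed field of characteristic $p>2$. If $Y$ is a smooth projective variety with
$\rd(Y)\simeq\rd(X)$, then $Y\simeq X$.
\end{theorem}

In \S\ref{secmod} we show that each of two derived equivalent abelian surfaces
is a moduli space of stable sheaves on the other (\emph{cf}.
\cite[Theorem 1.2]{HLT}).

\subsection*{Notation}
The ground field $k$ is algebraically closed, varieties are irreducible, and
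points are closed. We write $\rd(X)$ for the bounded derived category of
coherent sheaves on $X$, and $\NS(X)$ for the group of divisors modulo numerical
equivalence. Equivalences are exact and $k$-linear, and $\ext^i=\dim\Ext^i$.

\section{Background material}

\subsection{Fourier--Mukai transforms}\label{subfm}
Let $\Phi:\rd(Y)\to\rd(X)$ be an equivalence, with $X$ and $Y$ smooth and
projective. We use three standard facts. First, $\dim Y=\dim X$
\cite[Proposition 4.1]{Huy}. Second, by Orlov's theorem
\cite[Theorem 5.14]{Huy}, $\Phi$ is the integral transform with a kernel in
$\rd(Y\times X)$; the derived restriction of this kernel to $\{y\}\times X$ is
$\Phi(\sO_y)$. Third, if every $\Phi(\sO_y)$ is the structure sheaf of a point,
then $Y\simeq X$ \cite[Corollary 5.23]{Huy}.

\subsection{Mukai lattices}\label{sublat}
Given an even lattice $L$, we equip $\Lambda(L):=\rz\oplus L\oplus\rz$ with the
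pairing
\[
\langle (r,l,s),(r',l',s')\rangle\;:=\;l\cdot l'-rs'-sr' .
\]
We denote by $\Gamma(L)$ the group of isometries of $\Lambda(L)$ generated by
$-1$ and by
\[
\sigma(r,l,s):=(s,\,-l,\,r),\qquad
T_d(r,l,s):=\Big(r,\;l+rd,\;s+l\cdot d+r\,\frac{d^2}{2}\Big)\quad(d\in L).
\]
Note that $\sigma^{-1}=\sigma$ and $T_d^{-1}=T_{-d}$.

Let $C$ be an abelian surface. The \emph{Mukai vector} of $\sF\in\rd(C)$ is
$v(\sF):=(\rk\sF,c_1(\sF),\chi(\sF))\in\Lambda(\NS(C))$, and Riemann--Roch reads
$\langle v(\sF),v(\sG)\rangle=-\chi(\sF,\sG)$. The pairing is non-degenerate,
and the vectors of line bundles and points generate $\Lambda(\NS(C))$. Hence
this lattice is the Grothendieck group of $C$ modulo the radical of the Euler
form. In particular an equivalence between abelian surfaces induces an isometry
of their lattices.

If $Y$ is any smooth projective variety and $\Phi:\rd(Y)\to\rd(C)$ is an
equivalence, then for $\sG\in\rd(Y)$ and $y\in Y$ we have
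\[
\langle v(\Phi(\sG)),v(\Phi(\sO_y))\rangle\;=\;-\chi(\sG,\sO_y)\;=\;-\rk\sG .
\]
Therefore the vector $v_\Phi:=v(\Phi(\sO_y))$ does not depend on $y$. Taking
$\sG=\sO_y$ and $\sG=\sO_Y[1]$, we find
\begin{equation}\label{point}
\langle v_\Phi,v_\Phi\rangle=0\qquad\mbox{and}\qquad
\langle v_\Phi,w\rangle=1\ \mbox{ for some }w\in\Lambda(\NS(C)).
\end{equation}

\subsection{Equivalences inducing the generators}\label{subgen}
Let $A$ be an abelian surface. The shift acts on Mukai vectors as $-1$, and the
tensor product with a line bundle of class $d$ acts as $T_d$.

The Poincar\'e bundle is the kernel of an equivalence
$\sS:\rd(A)\to\rd(\widehat A)$ with $\sS(\sO_0)\simeq\sO_{\widehat A}$ and
$\sS(\sO_A)\simeq\sO_{0}[-2]$ \cite{Mu1}. The induced isometry exchanges
$(1,0,0)$ and $(0,0,1)$, so on their orthogonal complement it restricts to an
isometry $j:\NS(A)\to\NS(\widehat A)$. From now on we identify $\NS(A)$ with
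$\NS(\widehat A)$ by means of $-j$. Then both $\sS$ and $\sS^{-1}$ act as
$\sigma$.

\section{Filtered equivalences of abelian surfaces}\label{secfilt}

In this section $C$ is an abelian surface. We check that a known argument
(\cite[\S 2]{BM}, \cite[Lemma 15.1]{Br}) is valid in every characteristic.

\begin{lemma}\label{rigid}
Every non-zero coherent sheaf $\sF$ on $C$ satisfies $\ext^1(\sF,\sF)\ge2$.
\end{lemma}

\begin{proof}
By Serre duality $\ext^1(\sF,\sF)=2\dim\Hom(\sF,\sF)+\langle v(\sF),v(\sF)\rangle$,
which is even. Suppose that it is zero, and consider the flat family
$\sF_\gamma:=t_x^*\sF\otimes P$ parametrized by
$\gamma=(x,P)\in C\times\widehat C$. As $\Ext^1(\sF,\sF_0)=0$, cohomology and
base change extends the identity of $\sF$ to a family of maps $\sF\to\sF_\gamma$
over an open neighborhood of $0$. After shrinking the neighborhood these maps
are surjective, hence bijective by comparison of Hilbert polynomials.

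The $\gamma$ with $\sF_\gamma\simeq\sF$ thus form a subgroup containing a
non-empty open set, so they exhaust $C\times\widehat C$. Invariance under
translations shows that $\sF$ has full support, hence rank $\rho>0$. Taking
determinants in $\sF\otimes P\simeq\sF$ then gives $P^{\otimes\rho}\simeq\sO_C$
for all $P\in\widehat C$, which is absurd.
\end{proof}

\begin{prop}\label{filtered}
Let $Y$ be a smooth projective variety and $\Phi:\rd(Y)\to\rd(C)$ an
equivalence.
\begin{enumerate}
\item[(i)] There is an integer $m$ such that $\Phi(\sO_y)[m]$ is a sheaf for all
$y\in Y$.
\item[(ii)] If $v_\Phi=(0,0,1)$, then $Y\simeq C$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\sH^i$ be the cohomology sheaves of $\sE:=\Phi(\sO_y)$. The spectral
sequence
\[
E_2^{a,b}=\bigoplus_i\Ext^a(\sH^i,\sH^{i+b})\;\Longrightarrow\;\Ext^{a+b}(\sE,\sE)
\]
lives in the columns $a=0,1,2$, so $E_2^{1,0}$ survives. Hence
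\[
\sum_i\ext^1(\sH^i,\sH^i)\;\le\;\ext^1(\sE,\sE)\;=\;\ext^1(\sO_y,\sO_y)\;=\;2 ,
\]
and by Lemma \ref{rigid} exactly one $\sH^i$ is non-zero. Represent the kernel
of $\Phi$ by a bounded complex of vector bundles. Since $C$ is proper, exactness
of its restriction to $\{y\}\times C$ in a given degree is an open condition on
$y$ \cite[12.3.3]{EGA}. So the index $i$ is locally constant on $Y$, hence
constant.

(ii) The sheaf $\Phi(\sO_y)[m]$ has Mukai vector $\pm(0,0,1)$. Its rank is zero,
and its first Chern class is effective and numerically trivial, so its support
is finite. Its length is then $1$. Thus $\Phi[m]$ takes points to points, and
$Y\simeq C$ by \S\ref{subfm}.
\end{proof}

\section{FM partners of canonical covers of hyperelliptic surfaces}

We deduce Theorems \ref{main1} and \ref{main2} from the following statement
about lattices, which is proved in \S\ref{seceuclid}.

\begin{prop}\label{euclid}
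Let $L$ be an even lattice containing $e$ and $f$ with $e^2=f^2=0$ and
$1\le e\cdot f\le4$. Let $v,w\in\Lambda(L)$ satisfy $\langle v,v\rangle=0$ and
$\langle v,w\rangle=1$. Then the $\Gamma(L)$-orbit of $v$ contains $(0,0,1)$.
\end{prop}

\subsection{Proof of Theorem \ref{main2}}
Set $L=\NS(A)=\NS(\widehat A)$. Consider the set of all vectors
$v_\Phi\in\Lambda(L)$, where $\Phi$ ranges over the equivalences
$\rd(Y)\to\rd(C)$ with $C\in\{A,\widehat A\}$. It is non-empty, and by
\S\ref{subgen} it is stable under $-1$, $\sigma$ and every $T_d$, hence under
$\Gamma(L)$. By \eqref{point} and Proposition \ref{euclid} it contains
$(0,0,1)$. Proposition \ref{filtered} now gives $Y\simeq A$ or
$Y\simeq\widehat A$. \qed

\subsection{Proof of Theorem \ref{main1}}
By the Bagnera--De Franchis classification \cite[10.27]{Ba}, a hyperelliptic
surface in characteristic different from $2$ and $3$ has the form
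$(E\times F)/G$. Here $E$ and $F$ are elliptic curves, and the finite group $G$
acts faithfully on both, by translations on $E$. Moreover the subgroup
$H\subset G$ of the elements acting by translations on $F$ as well has order
$n\le3$.

The group $G$ acts on the invariant $2$-form of $E\times F$ through a character
with kernel $H$, so the canonical cover is the abelian surface
$A=(E\times F)/H$. The natural isogeny
\[
A\longrightarrow E/H\times F/H
\]
has degree $n^2/n=n$. Pulling back the fiber classes of the two projections, we
obtain $e,f\in\NS(A)$ with $e^2=f^2=0$ and $e\cdot f=n$. So Theorem \ref{main2}
applies. \qed

\section{Finding a filtered equivalence}\label{seceuclid}

\begin{proof}[Proof of Proposition \ref{euclid}]
Put $n=e\cdot f$, and let $\Omega$ be the orbit of $v$. Every vector in $\Omega$
is isotropic and pairs to $1$ with some vector of $\Lambda(L)$. Write
$T'_d:=\sigma T_{-d}\,\sigma$. For $g\in\{e,f\}$ and $m\in\rz$ we have
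\begin{equation}\label{moves}
\begin{aligned}
T_{mg}(r,l,s)&=(r,\;l+mr\,g,\;s+m\,l\cdot g),\\
T'_{mg}(r,l,s)&=(r+m\,l\cdot g,\;l+ms\,g,\;s).
\end{aligned}
\end{equation}

Call the first and last entries of a vector its \emph{outer} entries. Some
vector in $\Omega$ has a non-zero outer entry: if $v=(0,l,0)$, then $l\cdot d=1$
for some $d\in L$, and $T_dv=(0,l,1)$. Let $r$ be the least absolute value of a
non-zero outer entry of a vector in $\Omega$. Then:
\begin{equation}\label{minimal}
\mbox{an outer entry of a vector in $\Omega$ that lies in $[-r,r]$ is divisible by $r$.}
\end{equation}
Let $\Omega_r\subset\Omega$ be the set of vectors with first entry $r$. It is
non-empty, thanks to $\sigma$ and $-1$, and it is stable under every $T_d$.

\medskip
\noindent\emph{Step 1. If $(r,l,s)\in\Omega_r$, then $r$ divides $l\cdot e$ and
$l\cdot f$.}
The map $T_{mf}$ changes $l\cdot e$ by $mnr$. So we can choose $m$ such that
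$(r,l',s'):=T_{mf}(r,l,s)$ satisfies
\begin{equation}\label{remainder}
a:=l'\cdot e\equiv l\cdot e\pmod{nr},\qquad |a|\le\frac{nr}{2}\le2r .
\end{equation}
One of the two vectors $T'_{\pm e}(r,l',s')$ has first entry $r-|a|\in[-r,r]$.
By \eqref{minimal} $r$ divides $a$, and hence $l\cdot e$. The claim for
$l\cdot f$ follows by symmetry.

As a consequence of Step 1 and \eqref{moves}, on $\Omega_r$ the maps $T_{me}$
and $T_{mf}$ preserve the last entry modulo $r$.

\medskip
\noindent\emph{Step 2. If $(r,l,s)\in\Omega_r$ and $r\nmid s$, then $nr$ divides
$l\cdot e$ and $l\cdot f$.}
Take $(r,l',s')$ and $a$ as in \eqref{remainder}. If $a\ne0$, then
$s'+ma\in[-r,r]$ for some $m\in\rz$, because $|a|\le2r$. This number is the last
entry of $T_{me}(r,l',s')$, and it is congruent to $s$ modulo $r$, contrary to
\eqref{minimal}. Hence $a=0$, that is, $nr$ divides $l\cdot e$. Again
$l\cdot f$ is symmetric.

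\medskip
\noindent\emph{Step 3. If $(r,l,s)\in\Omega_r$, then $r$ divides $s$.}
Suppose not. By Step 2 a suitable $T_{me}$ makes $l\cdot f$ vanish, and it does
not change $s$ modulo $r$. So we may assume $l\cdot f=0$. Then
$T'_f(r,l,s)=(r,\,l+sf,\,s)$ also lies in $\Omega_r$. Step 2, applied to both
vectors, shows that $nr$ divides $l\cdot e$ and $l\cdot e+ns$. Thus $r$ divides
$s$, a contradiction.

\medskip
\noindent\emph{Step 4. Conclusion.}
Fix $u=(r,l,s)\in\Omega_r$. Applying Step 3 to $u$ and to $T_du$, we see that
$r$ divides $s$ and $l\cdot d$ for every $d\in L$. So $r$ divides the pairing of
$u$ with every vector, which forces $r=1$. As $u$ is isotropic we have $l^2=2s$.
Therefore $T_{-l}\,u=(1,0,0)$ and $\sigma T_{-l}\,u=(0,0,1)$.
\end{proof}

\begin{rmk}
Proposition \ref{euclid} fails for $L=\rz e\oplus\rz f$ with $e^2=f^2=0$ and
$e\cdot f=5$. In this case $\Gamma(L)$ preserves the pair of outer entries
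modulo $5$, up to order and sign. The isotropic vector $(2,e,0)$ pairs to $1$
with $(0,f,2)$, but its orbit cannot contain $(0,0,1)$.
\end{rmk}

\section{FM partners of canonical covers of Enriques surfaces}\label{secenr}

On a $K3$ surface $X$ the Mukai vector is
$v(\sF)=(\rk\sF,c_1(\sF),\chi(\sF)-\rk\sF)$, and with this definition
\eqref{point} holds for the same reason as before. We use the following result
of Lieblich and Olsson \cite[Proposition 3.9 and Theorem 6.1]{LO}. Suppose that
$k$ has characteristic $p>2$, that $Y$ is smooth and projective, and that
$\Phi:\rd(Y)\to\rd(X)$ is an equivalence. Then $Y$ is a $K3$ surface, and if
$v_\Phi=(0,0,1)$, then $Y\simeq X$.

\begin{proof}[Proof of Theorem \ref{main3}]
The $K3$ surface $X$ is a double cover of an Enriques surface $S$, and
$\NS(S)\simeq U\oplus E_8(-1)$, where $U$ is the hyperbolic plane
\cite[\S 2.5]{CD}. The standard basis of $U$ pulls back to classes
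$e,f\in\NS(X)$ with $e^2=f^2=0$ and $e\cdot f=2$.

Shifts and twists by line bundles induce $-1$ and the $T_d$. The spherical twist
along $\sO_X$ acts as the reflection in $v(\sO_X)=(1,0,1)$
\cite[Proposition 8.6 and Lemma 8.12]{Huy}, namely as
$(r,l,s)\mapsto(-s,l,-r)$, which is $-\sigma$. So every element of
$\Gamma(\NS(X))$ is induced by an autoequivalence of $\rd(X)$. By Proposition
\ref{euclid} there is an equivalence $\Phi:\rd(Y)\to\rd(X)$ with
$v_\Phi=(0,0,1)$, and hence $Y\simeq X$.
\end{proof}

\section{FM partners of abelian surfaces as moduli spaces}\label{secmod}

We end by noting that Lemma \ref{rigid} also gives \cite[Theorem 1.2]{HLT}, with
no need to pass to the dual surface. The stability argument is a familiar one
(\emph{cf}. \cite[\S 2]{HMS}). It uses Mukai's inequality (\cite[\S 2]{Mu2},
\cite[Lemma 2.7]{HMS}): if $0\to\sF'\to\sE\to\sF''\to0$ is an exact sequence of
sheaves on an abelian surface and $\Hom(\sF',\sF'')=0$, then
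\begin{equation}\label{mukai}
\ext^1(\sF',\sF')+\ext^1(\sF'',\sF'')\le\ext^1(\sE,\sE).
\end{equation}

\begin{theorem}
Let $A$ be an abelian surface and $Y$ a smooth projective variety with
$\rd(Y)\simeq\rd(A)$. Then $Y$ is an abelian surface, and each of $A$ and $Y$ is
a fine moduli space of Gieseker-stable sheaves on the other.
\end{theorem}

\begin{proof}
Fix a polarization on $A$ and an equivalence $\Phi:\rd(Y)\to\rd(A)$, and write
$v_\Phi=(r,l,s)$. Each $T'_d$ is induced by an autoequivalence of $\rd(A)$. The
first entry of $T'_dv_\Phi$ is $r+l\cdot d+s\,d^2/2$, which is non-zero for some
$d$ since $v_\Phi\neq0$. By Proposition \ref{filtered}(i) we may therefore
assume that all the $\sE_y:=\Phi(\sO_y)$ are sheaves of positive rank.

Since $\ext^1(\sE_y,\sE_y)=2$, Lemma \ref{rigid} and \eqref{mukai} show that a
subsheaf $\sF'\subset\sE_y$ with $\Hom(\sF',\sE_y/\sF')=0$ is either zero or
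$\sE_y$. Applying this to the torsion subsheaf, and then to the maximal
destabilizing subsheaf, we see that $\sE_y$ is torsion-free and semistable. Next
choose a stable subsheaf $\sG\subset\sE_y$ with the same reduced Hilbert
polynomial, and take $\sF'$ maximal among the subsheaves that are iterated
extensions of copies of $\sG$. Then $\Hom(\sF',\sE_y/\sF')=0$, so $\sF'=\sE_y$
and $v_\Phi$ is a multiple of $v(\sG)$. As $v_\Phi$ is primitive by
\eqref{point}, $\sE_y=\sG$ is stable.

Conversely, let $\sF$ be stable with vector $v_\Phi$. Since
$\Phi^{-1}(\sF)\ne0$, we have $\Ext^*(\sE_y,\sF)\ne0$ for some $y$. As
$\chi(\sE_y,\sF)=0$, Serre duality gives a non-zero map between $\sE_y$ and
$\sF$ in one direction or the other, so $\sF\simeq\sE_y$. Integral transforms
commute with base change, and a complex whose derived fibers are sheaves is a
flat family of sheaves \cite[Lemma 3.31]{Huy}. Hence $\Phi$ identifies flat
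families of length-one sheaves on $Y$ with flat families of stable sheaves on
$A$ with vector $v_\Phi$. This means that $Y$ is the fine moduli space of the
latter.

In particular $A\times\widehat A$ acts on $Y$ by translating and twisting
sheaves. Taking determinants, we see that the stabilizer of a point meets
$\{0\}\times\widehat A$ in a finite set, so it has dimension at most two. The
orbit is then closed of dimension at least two, and hence equal to $Y$. Thus $Y$
is a quotient of $A\times\widehat A$ by a subgroup scheme, and so an abelian
surface. It remains to exchange the roles of $A$ and $Y$.
\end{proof}

\end{document}
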